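\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,amscd}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\bP}{\mathbf P}
\newcommand{\bD}{\mathbf D}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\rTot}{\overline{\mathrm{Tot}}}
\newcommand{\Emb}{\mathrm{Emb}^{fr}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{The topological cyclic Deligne conjecture in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
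We prove that the framed little $(n+1)$-discs operad acts on the homotopy totalization of every cyclic operad under the framed little $n$-discs, and we determine all natural operations on this totalization. We deduce that the space of framed long $n$-knots in $\R^d$ is equivalent to a framed little $(n+1)$-discs algebra for all $1\le n\le d$, including the case of classical knots.
\end{abstract}

\maketitle

\section{Introduction}

Deligne asked whether the Gerstenhaber structure on Hochschild cohomology comes from an action of the little 2-discs operad $\D_2$ on cochains. In the topological form of his conjecture, established by McClure and Smith \cite{MS}, a model of $\D_2$ acts on the totalization of an operad with multiplication. The cyclic form has the framed operad $f\D_2$ in place of $\D_2$. For Frobenius algebras it was settled in \cite{Ka,KS,TZ}. Salvatore \cite{Sal} proved the topological statement: a model of $f\D_2$ acts on the totalization of a cyclic operad with multiplication. Later work gave a combinatorial proof \cite{BB} and treated cyclic $A_\infty$-algebras \cite{Wa} and Calabi--Yau $\infty$-categories \cite{BR}. Barkan, Steinebrunner and Zhang \cite{BSZ} lifted Costello's operations of arbitrary genus \cite{Co} to the level of spaces. All these results start from an associative, that is one-dimensional, multiplication.

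Without cyclic symmetry the conjecture is known in every dimension. The Hochschild object of a $\D_n$-algebra is a $\D_{n+1}$-algebra \cite{HKV,HA}, and Thomas \cite{Th} characterized it by a universal property involving the Swiss cheese operad. Related deloopings of totalizations are found in \cite{DH,Tu,DT}. On the framed side, Bargheer \cite{Ba} constructed operations, in the category of correspondences, on spaces of maps out of $S^n$.

Our main result (theorem \ref{main}) is the cyclic conjecture in every dimension. Let $O$ be a cyclic operad with a map from Budney's cyclic model \cite{Bu2} of $f\D_n$. Then its $n$-dimensional homotopy totalization is an $f\D_{n+1}$-algebra. The action has a universal property, and it extends both the known $\D_{n+1}$-action and the action of the rotations of $S^n$. We make no connectivity or group-like assumption, and $O$ may live in spaces, spectra or chain complexes. For $n=1$ we get the homotopy invariant form of Salvatore's theorem.

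We also prove a converse (theorem \ref{converse}), which identifies $f\D_{n+1}$-algebras with a class of cyclic operads. It computes the space of all natural operations on the totalization. For $n=1$ the only such operations are those of $f\D_2$, and every $f\D_2$-algebra is a totalization.

The motivation of \cite{Sal} was the problem of making $f\D_2$ act on framed long knots, raised by Budney \cite{Bu2} in view of his computations for classical knots. For framed long $n$-knots in $\R^d$, Salvatore and Turchin \cite{ST} asked whether Budney's $\D_{n+1}$-action and Hatcher's $O(n+1)$-action combine into a framed action. They proved this by smoothing theory for $d\ne4$, restricting to invertible knots when $d-n=2$. Theorem \ref{knots} gives a positive answer for all $1\le n\le d$ and all components.

Three ideas are borrowed. The reduction of a Deligne conjecture to a freeness property of a Swiss cheese operad is due to Thomas \cite{Th}. The use of M\"obius transformations to obtain cyclic symmetry is due to Budney \cite{Bu2}. The covering argument of lemma \ref{local} is the usual one in factorization homology \cite{AF,HA}. Our proof of freeness is an induction: we move one disc to the centre of a hyperbolic ball and project everything else radially to the boundary.

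Sections \ref{alg} and \ref{cyc} contain the formal background and the definitions. Section \ref{cheese} contains the geometry. In section \ref{noncyc} we derive the non-cyclic theorem in the form that we need, and in section \ref{del} we prove the main theorem and its converse. Section \ref{long} is about knots. The comparison with Budney's action is left to the appendix.

\section{Algebras and modules}\label{alg}

We regard topological categories and coloured operads as $\infty$-categories and $\infty$-operads \cite{HA}. Limits, colimits, coends and mapping spaces are derived unless we call them strict. An equivalence of spaces is a weak homotopy equivalence. A strict topological algebra over an operad defines an algebra in this sense. Conversely, if the symmetric groups act freely on the operad, every algebra in spaces is equivalent to a strict one \cite[\S7]{PS}.

Let $\V$ be a presentable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. Examples are spaces, spectra, and the derived category of a commutative ring.

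Let $\T$ be a coloured topological operad. Let $\bP$ be the opposite of its category of unary operations, so that $\bP(I,A)=\T(A;I)$. A {\em module} is a functor $\bP^{op}\to\V$. For a module $S$ in spaces we write $S\otimes_\bP\Phi$ for the coend with a covariant functor $\Phi$, and $\{S,M\}\in\V$ for the weighted limit of a module $M$. Thus $\{S,-\}$ is right adjoint to $Y\mapsto S\otimes Y$, and in spaces $\{S,M\}$ is the space of module maps. The Yoneda lemma gives
$$\bP(-,A)\otimes_\bP\Phi\simeq\Phi(A),\qquad \{\bP(-,A),M\}\simeq M(A).$$

The $\infty$-category of $\T$-algebras in $\V$ is presentable, and its sifted colimits are computed in $\V$ \cite[\S3.2.3]{HA}. The forgetful functor to modules has a left adjoint, the operadic Kan extension \cite[\S3.1.3]{HA}:
\begin{equation}\label{free}
F_\T(M)(I)=\coprod_{k\ge0}\big(M^{\boxtimes k}\otimes_{\bP^k}\T(-,\dots,-;I)\big)_{h\Sigma_k}.
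\end{equation}

Let $\D$ be an operad with one colour. Let $\bD$ be the symmetric monoidal category of finite sets with $\bD(J,J')=\coprod_{\phi:J\to J'}\prod_{j\in J'}\D(\phi^{-1}j)$. A {\em $(\T,\D)$-bimodule} is a family of spaces $W(J;I)$, contravariant in $J\in\bD$ and indexed by the colours $I$, with natural maps
$$\T(A_1,\dots,A_k;I)\times\prod_t W(J_t;A_t)\to W(J_1\sqcup\dots\sqcup J_k;I)$$
that are associative, unital and equivariant. It defines a $\T$-algebra in presheaves on $\bD$ with the Day convolution. A $\D$-algebra $X$ in $\V$ extends to a colimit preserving symmetric monoidal functor from these presheaves to $\V$ \cite[\S2.2.6, \S4.8.1]{HA}. Applying this functor to $W$ gives a $\T$-algebra $LX$, with
$$LX(I)=W(-;I)\otimes_\bD X^{\otimes-}.$$

\begin{defi}
Write $1$ for a one-element set. A module map $S\to W(1;-)$ {\em generates $W$ freely} if the induced map
$$\gamma_J:S^{\boxtimes J}\otimes_{\bP^J}\T(-;I)\to W(J;I)$$
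is an equivalence for every colour $I$ and every finite set $J$, possibly empty.
\end{defi}

The case $J=1$ says that $S\to W(1;-)$ is itself an equivalence.

\begin{prop}\label{formal}
If $S$ generates $W$ freely, then $L$ has a right adjoint $Z$, and the object underlying $Z(O)$ is $\{W(1;-),O\}\simeq\{S,O\}$. The map $X\to Z(O)$ adjoint to a map $LX\to O$ corresponds to the composite
\begin{equation}\label{adj}
S\otimes X\to W(1;-)\otimes X\to LX\to O.
\end{equation}
The monoid $\D(1)$ acts on $Z(O)$ through its right action on $W(1;-)$.
\end{prop}

\begin{proof}
Let $F_\D Y$ be the free $\D$-algebra on $Y\in\V$. As a functor on $\bD$, it is the left Kan extension of $J\mapsto Y^{\otimes J}$ from finite sets and bijections. Hence
$$LF_\D Y(I)\simeq\coprod_k\big(W(k;I)\otimes Y^{\otimes k}\big)_{h\Sigma_k}.$$
The module map $S\otimes Y\to LF_\D Y$ extends to a natural map of $\T$-algebras
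\begin{equation}\label{onfree}
F_\T(S\otimes Y)\to LF_\D Y.
\end{equation}
On the $k$-th summand of \eqref{free} it is induced by $\gamma_k$, so it is an equivalence.

It follows that $L$ preserves the initial object and finite coproducts of free algebras. It also preserves sifted colimits, since these commute with tensor powers and coends. Every algebra is the realization of a simplicial object of free algebras, so $L$ preserves all finite coproducts. Therefore it preserves all colimits and has a right adjoint $Z$.

Passing to right adjoints in \eqref{onfree} identifies the object underlying $Z(O)$. Precomposing with $F_\D X\to X$ gives \eqref{adj}. In particular the equivalence $Z(O)\to\{W(1;-),O\}$ comes from $W(1;-)\otimes Z(O)\to LZ(O)\to O$. This map factors through the coend over $\D(1)$, which proves the last claim.
\end{proof}

We shall use the following form of the Seifert--van Kampen theorem.

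\begin{lem}\label{svk}\cite[Theorem A.3.1]{HA}
Let $U\mapsto X_U$ be a monotone map from a poset to the open subsets of a space $X$. Suppose that for each $x\in X$ the poset of those $U$ with $x\in X_U$ has contractible nerve. Then $\hocolim_U X_U\to X$ is an equivalence.
\end{lem}

\section{Cyclic operads}\label{cyc}

\begin{defi}
A {\em cyclic operad} $O$ has a space $O((I))$ for each non-empty finite set $I$, functorial in bijections. It has equivariant, commutative and associative compositions
$$O((I\sqcup a))\times O((I'\sqcup b))\to O((I\sqcup I')),\qquad I\sqcup I'\ne\emptyset,$$
and a unit in $O((\{0,1\}))$ fixed by the transposition \cite{GK}. Its underlying operad is $O(k)=O((\{0,\dots,k\}))$.
\end{defi}

Fix $n\ge1$. What follows has an {\em oriented} and an {\em unoriented} version, and we treat them together. In the first, all M\"obius transformations preserve orientation and $f\D_m=\D_m\rtimes SO(m)$. In the second there is no such restriction and $f\D_m=\D_m\rtimes O(m)$.

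Let $D^m\subset\R^m$ be the {\em open} unit disc. Let $G_m$ be the M\"obius group of $S^m=\R^m\cup\infty$. The Poincar\'e extension gives inclusions $G_m\subset G_{m+1}$. The group $G=G_n$ is the stabilizer in $G_{n+1}$ of the closed ball
$$B=\{x_{n+1}\ge0\}\cup\infty,\qquad\partial B=S^n.$$
Put $H=D^{n+1}\cap B$. A {\em half-ball} is a set $gH$ with $g\in G$; it is open in $B$. Let $\tau\in G$ be the inversion $x\mapsto x/|x|^2$, composed in the oriented version with $x_1\mapsto-x_1$. Then $\tau^2=1$ and $\tau H=B\setminus\overline H$.

\begin{example}\label{balls}
{\em Budney's conformal balls} \cite{Bu2}

Let $\tilde P(I)\subset G^I$ be the space of tuples $g$ such that the half-balls $g_iH$ are disjoint. Let $P((I))=G\backslash\tilde P(I)$. To compose $[g]$ and $[g']$ along $a$ and $b$, choose representatives with $g'_b=g_a\tau$, delete these two entries, and keep all the others. The remaining half-balls of $g$ lie in $g_a\tau H$ and those of $g'$ lie in $g_aH$, so they are disjoint. This makes $P$ a cyclic operad with unit $[1,\tau]$.

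Normalizing $g_0=\tau$ identifies $P(k)$ with the space of $k$ disjoint parametrized half-balls in $H$. The resulting inclusion $f\D_n\subset P$ is an equivalence of operads, and $P(0)$ is a point. In the oriented version with $n=1$, the operad $P$ is equivalent to $\pi_0P=Ass$, where $Ass((I))$ is the set of cyclic orders on $I$.
\end{example}

\begin{defi}\label{trees}
{\em The operad of trees}

The colours of $\T$ are the non-empty finite sets. A point of $\T((A_j)_{j\in J};I)$ is an isomorphism class of trees with black and white vertices, with the following structure.
\begin{enumerate}
\item Every edge joins a black vertex to a white one.
\item The legs (free half-edges) are indexed by $I$ and attached to black vertices.
\item The white vertices are indexed by $J$, and the half-edges at $j$ by $A_j$.
\item A black vertex with set of half-edges $A$ has a label in $P((A))$.
\end{enumerate}
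To compose, substitute a tree for a white vertex and contract the edges between black vertices, using the composition of $P$. A {\em cyclic operad with $n$-multiplication} in $\V$ is a $\T$-algebra in $\V$.
\end{defi}

A strict topological $\T$-algebra is the same as a cyclic operad $O$ with a map $P\to O$. The nullary operations $\T(\,;I)=P((I))$ give this map, and trees whose black labels are units give the compositions.

Let $j_0\in J$ and $J'=J\setminus j_0$, and write $A=A_{j_0}$. Removing the vertex $j_0$ from a tree leaves one branch for each $a\in A$, with a new leg $\bar a$. This gives a homeomorphism
\begin{equation}\label{cut}
\T\big(A,(A_j)_{j\in J'};I\big)\cong\coprod_{\phi:J'\sqcup I\to A}\ \prod_{a\in A}\T\big((A_j)_{j\in J_a};I_a\sqcup\bar a\big),
\end{equation}
where $J_a\sqcup I_a=\phi^{-1}(a)$. In particular $\bP(I,A)=\T(A;I)$ is the space of $I$-tuples of disjoint parametrized half-balls in $A\times H$. The spaces $\tilde P(I)$ form a module, by composition of parametrizations.

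\section{Swiss cheese operads}\label{cheese}

We construct a cyclic version of Voronov's Swiss cheese operad \cite{Vo}.

Let $V\subset B$ be open. Let $C_{J,I}(V)$ be the space of tuples $(e,g)\in G_{n+1}^J\times G^I$ whose {\em centres} $e_j(0)$ and $g_i(0)$ are distinct, with $e_j(0)\in V\setminus S^n$ and $g_i(0)\in V\cap S^n$. It is a fibre bundle over the configuration space of the centres, obtained by restriction from the case $V=B$. Let $E_{J,I}(V)$ be the subspace where the sets $e_jD^{n+1}$ and $g_iH$ are pairwise disjoint and contained in $V$.

\begin{lem}\label{shrink}
The inclusion $E_{J,I}(V)\subset C_{J,I}(V)$ is an equivalence.
\end{lem}

\begin{proof}
Precompose all entries with the dilation by $s\in(0,1]$. This deformation preserves both spaces. For small $s$ it carries any given compact subset of $C_{J,I}(V)$ into $E_{J,I}(V)$.
\end{proof}

\begin{defi}
For $I\ne\emptyset$ let $W(J;I)=G\backslash E_{J,I}(B)$. The rule of example \ref{balls}, with all the discs $e_j$ kept, defines compositions
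$$W(J;I\sqcup a)\times W(J';I'\sqcup b)\to W(J\sqcup J';I\sqcup I').$$
Since $W(\emptyset;I)=P((I))$, we can compose along the trees of $\T$. The operad $f\D_{n+1}$ acts on the right by precomposition with the $e_j$. Thus $W$ is a $(\T,f\D_{n+1})$-bimodule.
\end{defi}

Normalizing one entry $g_i$ shows that the quotient maps of $E_{J,I}(B)$ and $C_{J,I}(B)$ by $G$ are trivial principal bundles. So lemma \ref{shrink} gives
\begin{equation}\label{WC}
W(J;I)\simeq G\backslash C_{J,I}(B).
\end{equation}

Choose an orientation preserving $\beta\in G_{n+1}$ that maps the closed unit disc onto $B$. We use $\beta$ to put polar coordinates on $B$. Conjugation by $\beta$ identifies $SO(n+1)$, respectively $O(n+1)$, with a subgroup $K\subset G$. Put
$$e_*(x)=\beta(x/2),\qquad V_*=B\setminus e_*\overline D{}^{n+1}=S^n\times(\tfrac12,1].$$
Under the identification above, $ke_*=e_*k$ for $k\in K$.

\begin{lem}\label{slice}
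Let $J=J'\sqcup j_0$. The map $E_{J',I}(V_*)\to W(J;I)$ that adds the entry $e_{j_0}=e_*$ is an equivalence.
\end{lem}

\begin{proof}
Consider the map $G\to C_{1,\emptyset}(B)$, $g\mapsto ge_*$. Both spaces fibre over the interior of $B$ by taking the centre. On the fibres over $e_*(0)$ the map is the inclusion of $K$ into the stabilizer of $0$ in $G_{n+1}$. This is an equivalence, because the stabilizer is conjugate to the group of similarities of $\R^{n+1}$. So $G\to C_{1,\emptyset}(B)$ is an equivalence.

Pull back along it the fibration $e_{j_0}:C_{J,I}(B)\to C_{1,\emptyset}(B)$. We get a $G$-equivariant equivalence
$$G\times C_{J',I}(B\setminus e_*(0))\to C_{J,I}(B).$$
Now divide by $G$. The claim follows from \eqref{WC} and lemma \ref{shrink}, since the inclusion $V_*\subset B\setminus e_*(0)$ is an isotopy equivalence.
\end{proof}

Let $\U$ be the poset of subsets $U\subset V_*$ that contain $\infty$ and are finite disjoint unions of half-balls. It is non-empty and downward directed, so its nerve is contractible.

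\begin{lem}\label{local}
The map $\hocolim_{U\in\U}E_{J,I}(U)\to E_{J,I}(V_*)$ is an equivalence.
\end{lem}

\begin{proof}
By lemma \ref{shrink} we may replace $E$ by $C$. In polar coordinates each $U\in\U$ has the form
$$U=\{(u,t)\mid u\in U\cap S^n,\ \rho(u)<t\le1\}$$
for a smooth function $\rho$ with values in $[\frac12,1)$. So its inclusion in $U^+=(U\cap S^n)\times(\frac12,1]$ is an isotopy equivalence, by isotopies that only change $t$. Hence we may replace $C_{J,I}(U)$ by $C_{J,I}(U^+)$.

The latter spaces are open in $C_{J,I}(V_*)$. A tuple lies in $C_{J,I}(U^+)$ exactly when $U$ contains the radial projections of its centres to $S^n$. The poset of these $U$ is non-empty and downward directed, as one sees by taking small half-balls around the projections and around $\infty$. Now apply lemma \ref{svk}.
\end{proof}

\begin{defi}
The {\em sphere module} is the submodule $\Sp(I)=E_{\emptyset,I}(V_*)$ of $\tilde P$. The group $K$ acts on it by left multiplication. The {\em totalization} of a cyclic operad with $n$-multiplication is
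$$\Tot(O)=\{\Sp,O\}.$$
\end{defi}

For $U\in\U$ let $\Sp_U(I)=E_{\emptyset,I}(U)$. Parametrizing the components of $U$ gives an isomorphism $\Sp_U\cong\bP(-,\pi_0U)$. Lemma \ref{local} therefore yields
\begin{equation}\label{resol}
\Sp\simeq\hocolim_{U\in\U}\Sp_U,\qquad\Tot(O)\simeq\holim_{U\in\U^{op}}O((\pi_0U)).
\end{equation}

\begin{prop}\label{glue}
The map $\Sp\to W(1;-)$, $g\mapsto[e_*,g]$, generates $W$ freely.
\end{prop}

\begin{proof}
We show that $\gamma_J$ is an equivalence for all $I$, by induction on $|J|$. The map $\gamma_\emptyset$ is the identity of $P((I))$. Let $J=J'\sqcup j_0$. Define covariant functors on $\bP$ by
\begin{align*}
\Phi'(A)&=\Sp^{\boxtimes J'}\otimes_{\bP^{J'}}\T(A,-;I),\\
\Phi(A)&=\coprod_{\phi:J'\sqcup I\to A}\ \prod_{a\in A}W(J_a;I_a\sqcup\bar a).
\end{align*}
After normalizing $g_{\bar a}=\tau$, the space $\Phi(A)$ consists of the configurations of disjoint parametrized discs and half-balls in $A\times H$, indexed by $J'$ and $I$. The category $\bP$ acts on it by postcomposition.

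Composing each branch of \eqref{cut} in $W$ defines a map $\Phi'\to\Phi$, which is natural by associativity. At a given $A$ it is a coproduct of products of maps $\gamma_{J_a}$. By induction it is an equivalence. By Fubini's theorem for coends, $\gamma_J$ factors as
$$\Sp\otimes_\bP\Phi'\xrightarrow{\ \simeq\ }\Sp\otimes_\bP\Phi\to W(J;I).$$
The second map inserts a configuration in $A\times H$ into the half-balls of a point of $\Sp(A)$, and adds the disc $e_*$.

For $U\in\U$ the same insertion gives a map $\Sp_U\otimes_\bP\Phi\to E_{J',I}(U)$, natural in $U$. It is an equivalence by the Yoneda lemma, because $\Phi(\pi_0U)\cong E_{J',I}(U)$. So the second map is the composite
$$\Sp\otimes_\bP\Phi\simeq\hocolim_{U\in\U}\,\Sp_U\otimes_\bP\Phi\simeq\hocolim_{U\in\U}E_{J',I}(U)\to E_{J',I}(V_*)\to W(J;I).$$
The last two arrows are equivalences by lemmas \ref{local} and \ref{slice}.
\end{proof}

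\section{The non-cyclic case}\label{noncyc}

Here $I$ is a pointed finite set, whose base point $0$ stands for the output. Let $G^r\subset G$ be the group of maps $x\mapsto\lambda x+b$ with $\lambda>0$ and $b\in\R^n$. Call a tuple $(e,g)$ {\em rooted} if $g_0\in G^r\tau$, the other $g_i$ lie in $G^r$, and each $e_j$ has the form $x\mapsto\lambda x+b$ with $\lambda>0$ and $b\in\R^{n+1}$.

Rooted tuples modulo $G^r$ form subspaces $P^r\subset P$ and $W^r\subset W$, closed under composing an input with an output. Normalizing $g_0=\tau$ shows that $P^r=\D_n$, and that $W^r$ is the part of the usual Swiss cheese operad with output a half-disc.

Define $\T^r$ as in definition \ref{trees}, with pointed sets as colours and black labels in $P^r$. At each vertex the base point is required to be the half-edge that leads to the leg $0$. Strict $\T^r$-algebras are operads under $\D_n$, and there is a map of operads $\T^r\to\T$. The $(\T^r,\D_{n+1})$-bimodule $W^r$ defines a functor $L^r$.

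Let $\Sp^r\subset\Sp$ consist of the rooted tuples, and put $\Tot^r(O)=\{\Sp^r,O\}$, formed in modules for $\T^r$. These modules are usually called infinitesimal $\D_n$-bimodules. The projection $\Sp^r\to\D_n$ is an equivalence, by shrinking as in lemma \ref{shrink} and because $G^r$ is contractible. So $\Tot^r(O)$ is the usual $n$-dimensional totalization, the object of derived infinitesimal bimodule maps $\D_n\to O$ \cite{DT}. For an endomorphism operad it is the Hochschild object, and in that case the next statement is Thomas' theorem \cite{Th}.

\begin{Thm}\label{rooted}
The functor $L^r$ has a right adjoint with underlying object $\Tot^r(O)$. In particular $\D_{n+1}$ acts on $\Tot^r(O)$.
\end{Thm}

\begin{proof}
Let $e^r_*$ be the map $x\mapsto\lambda x+b$, $\lambda>0$, with $e^r_*D^{n+1}=e_*D^{n+1}$. By proposition \ref{formal} it suffices to show that $\Sp^r\to W^r(1;-)$, $g\mapsto[e^r_*,g]$, generates freely. We repeat section \ref{cheese} with rooted tuples, $G^r$ and $e^r_*$. The points to check are these.

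In lemma \ref{shrink}, dilations preserve rooted tuples because $\tau s=s^{-1}\tau$. The base of the bundle of centres now consists of the configurations whose $0$-th point is $\infty$.

In lemma \ref{slice}, both $G^r$ and the space of possible entries $e_{j_0}$ are contractible. So the first map of the proof is again an equivalence.

In lemma \ref{local}, every $U$ contains $\infty$ and the isotopies fix $S^n$.

Each $U\in\U$ has a unique rooted parametrization, with $\pi_0U$ pointed by the component of $\infty$. Indeed this component is the exterior of a Euclidean half-disc, and the others are Euclidean half-discs. So $\Sp^r_U$ is representable.

Finally \eqref{cut} holds with $\phi$ restricted to the maps with $\phi(0)=0$. The base point of $I_a\sqcup\bar a$ is $\bar a$ if $a\ne0$, and $0$ if $a=0$. With this reading the proof of proposition \ref{glue} is unchanged.
\end{proof}

\begin{example}\label{cosimp}
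{\em Cosimplicial spaces}

Let $n=1$, in the oriented version. The category of elements of the module $Ass$ is equivalent to that of finite ordered sets with two distinct end points, hence to $\Delta^{op}$. So for an operad $O$ under $Ass$, the space $\Tot^r(O)$ is the homotopy limit of the McClure--Smith cosimplicial space $O^*$; compare \cite{Tu}. In particular $\Tot^r(Ass)$ is contractible, since $Ass^*$ is a pointed cosimplicial set with one point in degree $0$.

A non-symmetric operad $N$ with multiplication, cyclic or not, has a symmetrization $O(k)=N(k)\times\Sigma_k$. The fibre of $O^*\to Ass^*$ is $N^*$, so $\Tot^r(O)\simeq\holim N^*$.
\end{example}

\section{The cyclic Deligne conjecture and its converse}\label{del}

From now on $L$ is the functor defined by the bimodule $W$ of section \ref{cheese}.

\begin{Thm}\label{main}
Let $n\ge1$, and let $O$ be a cyclic operad with $n$-multiplication in $\V$. Then $f\D_{n+1}$ acts on $\Tot(O)$, naturally in $O$, with the following properties.
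\begin{enumerate}
\item For every $f\D_{n+1}$-algebra $X$ there is a natural equivalence
$$\mathrm{Map}_{f\D_{n+1}}(X,\Tot(O))\simeq\mathrm{Map}_\T(LX,O).$$
\item The group $K\subset f\D_{n+1}(1)$ acts through its action on the sphere module.
\item The underlying $\D_{n+1}$-algebra is naturally equivalent to the algebra $\Tot^r(O)$ of theorem \ref{rooted}.
\end{enumerate}
\end{Thm}

\begin{proof}
Propositions \ref{formal} and \ref{glue} give the action and (1). They also give (2), because $[e_*k,g]=[ke_*,g]=[e_*,k^{-1}g]$ in $W(1;I)$.

The inclusion $W^r\subset W$ induces a natural map of $\T^r$-algebras $L^rX\to LX$. The composite $L^r\Tot(O)\to L\Tot(O)\to O$ is adjoint to a map of $\D_{n+1}$-algebras $\Tot(O)\to\Tot^r(O)$. By \eqref{adj} this map is restriction along $\Sp^r\to W(1;-)$.

The elements $e_*$ and $e_*^r$ are orientation preserving M\"obius parametrizations of the same disc, so they are joined by a path of such parametrizations. Our map is therefore homotopic to restriction along $\Sp^r\subset\Sp$. By \eqref{resol} and its rooted version, the latter is the limit over $\U^{op}$ of the maps $\{\Sp_U,O\}\to\{\Sp^r_U,O\}$. If we give $U$ its rooted parametrization, the Yoneda lemma identifies each of these with the identity of $O((\pi_0U))$. This proves (3).
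\end{proof}

\begin{example}
Let $N$ be a non-symmetric cyclic operad with multiplication. By example \ref{cosimp} the theorem makes $\holim N^*$ an $f\D_2$-algebra. If $N^*$ is Reedy fibrant, this space is equivalent to the strict totalization considered in \cite{Sal}.
\end{example}

\begin{example}
For $d\ge n$ the inclusion $G_n\subset G_d$ gives the operad of conformal $d$-balls an $n$-multiplication. Hence $f\D_{n+1}$ acts on the space of derived infinitesimal bimodule maps $\D_n\to f\D_d$.
\end{example}

\begin{example}
{\em Frobenius algebras in higher dimensions}

Let $A$ be a finite dimensional chain complex over a field $\Bbbk$, with a non-degenerate symmetric pairing of degree $0$. Its endomorphism operad $I\mapsto\mathrm{Hom}(A^{\otimes I},\Bbbk)$ is cyclic. A map of cyclic operads from the chains of $P$ to this operad makes $A$ an $f\D_n$-algebra with invariant pairing. The theorem shows that $f\D_{n+1}$ acts on the $n$-dimensional Hochschild cochains of $A$.
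\end{example}

\medskip

{\em The converse}

Now let $\V$ be the category of spaces. The point is the initial and the terminal $f\D_{n+1}$-algebra, and $L(*)=W(\emptyset;-)=P$. So $LX$ has an {\em augmentation} $LX\to P$, induced by forgetting the discs $e_j$.

For a $\T$-algebra $Q$ with an augmentation $Q\to P$, define the $f\D_{n+1}$-algebra
$$\rTot(Q)=*\times_{\Tot(P)}\Tot(Q).$$
By \eqref{adj} the base point of $\Tot(P)$ is the projection $\Sp\to P$. The functor $\rTot$ is right adjoint to $L$, viewed as a functor to augmented $\T$-algebras.

\begin{defi}
An augmented $\T$-algebra $Q$ is {\em locally constant} if the map
$$Q((I))\to P((I))\times Q((\{i\}))$$
is an equivalence for all $I$ and $i\in I$. The second component composes with the point $P(0)$ at every index other than $i$.
\end{defi}

Fix a dilation $\lambda$ so large that $s_*=\lambda\tau$ lies in $\Sp^r(\{0\})$. Evaluation at $s_*$ defines a map $ev:\Tot(Q)\to Q(0)$.

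\begin{lem}\label{const}
If $Q$ is locally constant, then $\Tot(Q)\to\Tot(P)\times Q(0)$ is an equivalence. Hence so is $ev:\rTot(Q)\to Q(0)$.
\end{lem}

\begin{proof}
We claim that the naturality square of $Q\to P$ is cartesian for every morphism of $\bP$. For the inclusions $\{a\}\to A$ this is the hypothesis. Any morphism $\{i\}\to A$ is a point of $P(1)$ followed by such an inclusion. The monoid $P(1)\simeq f\D_n(1)$ is group-like, so the claim holds for these morphisms too. For a general $I\to A$, precompose with some $\{i\}\to I$ and use the pasting law for pullbacks.

It follows that the fibre of $\Tot(Q)\to\Tot(P)$ over any point is, by \eqref{resol}, the limit of a diagram of equivalences indexed by $\U^{op}$. The nerve of $\U$ is contractible, so this limit is equivalent to the value at $U=s_*H$. That value is $Q(0)$.
\end{proof}

The next theorem is a cyclic counterpart of the description of $\D_{n+1}$-algebras as $\D_n$-monoidal categories with one object, which comes from the additivity theorem \cite[\S5.1.2]{HA}. A different recognition principle for $f\D_2$-algebras is given in \cite{BR}.

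\begin{Thm}\label{converse}
The functors $L$ and $\rTot$ are inverse equivalences between $f\D_{n+1}$-algebras in spaces and locally constant augmented cyclic operads with $n$-multiplication. The algebra corresponding to $Q$ has underlying space $Q(0)$.
\end{Thm}

\begin{proof}
In $C_{J,I}(B)$ the conditions on $e$ and on $g$ are independent. Normalizing $g_i$ and using \eqref{WC}, we see that
$$W(J;I)\to P((I))\times W(J;\{i\})$$
is an equivalence. It is natural in $J\in\bD$, so $LX$ is locally constant.

Acting on $[e_*,s_*]$ defines a map $f\D_{n+1}(J)\to W(J;\{0\})$. Up to equivalence it is the map of framed configuration spaces induced by an embedding of one open ball in another, so it is an equivalence. By the Yoneda lemma the map $X\to LX(0)$ given by $[e_*,s_*]$ is an equivalence. By \eqref{adj} it is the unit $X\to\rTot(LX)$ followed by $ev$. Lemma \ref{const} now shows that the unit is an equivalence.

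Let $Q$ be locally constant. By the triangle identity, the counit $L\rTot(Q)\to Q$ becomes an equivalence after applying $\rTot$. Its source and target are locally constant. So it is an equivalence in arity $0$ by lemma \ref{const}, and then in all arities.
\end{proof}

\begin{cor}\label{natural}
On cyclic operads with $n$-multiplication in spaces, the space of natural transformations $\Tot(O)^k\to\Tot(O)$ is equivalent to
$$\Tot(P)\times\coprod_{m\ge0}f\D_{n+1}(m)\times_{\Sigma_m}\{1,\dots,k\}^m.$$
The operations of theorem \ref{main} form the fibre over the base point of $\Tot(P)$.
\end{cor}

\begin{proof}
Let $X$ be the free algebra on $k$ points, which is the second factor above. By theorem \ref{main} the functor $\Tot^k$ is corepresented by $LX$. So the space in question is $\Tot(LX)$, and the operations of the action are given by the unit $X\to\Tot(LX)$. Apply lemma \ref{const} and theorem \ref{converse}.
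\end{proof}

The factor $\Tot(P)$ is the case $k=0$, the space of natural constants.

\begin{cor}
In the oriented version with $n=1$, the space $\Tot(P)$ is contractible. Every $f\D_2$-algebra is equivalent, as an algebra, to $\holim N^*$ for a non-symmetric topological cyclic operad with multiplication $N$.
\end{cor}

\begin{proof}
The first claim follows from example \ref{cosimp} and theorem \ref{main}(3). Hence $X\simeq\Tot(LX)$ for every $X$. The operad $\T$ is equivalent to $\pi_0\T$. The symmetric groups act freely on the latter, since a planar tree has no non-trivial automorphism fixing a leg. So $LX$ is equivalent to a strict cyclic operad $O$ under $Ass$. As $Ass$ is discrete, the augmentation gives a strict map $O\to Ass$. The preimages of the standard cyclic orders form an operad $N$ with symmetrization $O$.
\end{proof}

\section{Framed long knots}\label{long}

We use the unoriented version, and fix $d\ge n$. Spaces of smooth maps are taken as simplicial sets. A simplex is a family that is continuous in the $C^\infty$ topology, and a condition imposed {\em near} a set must hold on one neighbourhood for the whole family. Topological spaces are replaced by their singular complexes.

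A {\em framing} of an embedding is a trivialization of its normal bundle, up to multiplication by a positive function. Dividing by these functions does not change homotopy types. Let $\epsilon:S^n\to S^d$ be the standard framed inclusion. With our convention $g\epsilon=\epsilon g$ as framed embeddings, for all $g\in G$.

The group $G_d$ acts freely on the space $\Emb(S^n,S^d)$ of framed embeddings. Indeed an element that fixes a framed embedding fixes its image pointwise, with derivative the identity there, and such a M\"obius transformation is trivial. Put
$$Y=G_d\backslash\Emb(S^n,S^d)\simeq O(d+1)\backslash\Emb(S^n,S^d).$$
The action of $K=O(n+1)$ on $Y$ by reparametrization is {\em Hatcher's action} \cite{ST}.

\begin{defi}
{\em The operad of connected sums}

Let $\hat Q(I)$ be the space of triples $(g,h,f)$, with $g\in\tilde P(I)$, $h\in G_d^I$ and $f\in\Emb(S^n,S^d)$, such that
\begin{enumerate}
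\item the discs $h_iD^d$ are disjoint;
\item $fg_i=h_i\epsilon$ near $\overline D{}^n$, as framed embeddings;
\item $f^{-1}(h_i\overline D{}^d)=g_i\overline D{}^n$.
\end{enumerate}
Let $Q((I))$ be its quotient by the free action $(u,v)(g,h,f)=(ug,vh,vfu^{-1})$ of $G\times G_d$.

To compose along $a$ and $b$, choose representatives with $g'_b=g_a\tau$ and $h'_b=h_a\tau$. Keep the remaining entries of $g,g'$ and of $h,h'$. The new knot is $f'$ on $g_aD^n$ and $f$ elsewhere. By (2), both $f$ and $f'$ equal $h_a\epsilon g_a^{-1}$ near the separating sphere. By (3) the first part lands in $h_aD^d$ and the second in its complement. So the result is a framed embedding, and it satisfies (1)--(3).
\end{defi}

Thus $Q$ is a cyclic operad. It has the $n$-multiplication $[g]\mapsto[g,g,\epsilon]$ and the augmentation $[g,h,f]\mapsto[g]$. Normalizing $g_0=h_0=\tau$ shows that $Q(0)$ is the space of {\em framed long knots}: the framed embeddings $D^n\to D^d$ that agree with $\epsilon$ outside a compact set.

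\begin{lem}\label{germ}
The map $\hat Q(I)\to\tilde P(I)\times\Emb(S^n,S^d)$ that forgets $h$ is an equivalence.
\end{lem}

\begin{proof}
Let $s$ be the dilation by $\frac12$. The self-map $(g,h,f)\mapsto(gs,hs,f)$ of $\hat Q(I)$ is homotopic to the identity. So $\hat Q(I)$ is equivalent to the strict colimit $\hat Q'$ of its iterates. Since simplices and $S^n$ are compact, $\hat Q'$ is the space of triples in which the centres $g_i(0)$ are distinct and $fg_i=h_i\epsilon$ near $0$. The same process replaces $\tilde P(I)$ by $C_{\emptyset,I}(B)$.

Let $\mathcal G$ be the space of $I$-tuples of germs at $0$ of framed embeddings $\R^n\to S^d$, with distinct centres. Let $\mathcal E\subset G_d^I$ be the space of tuples with distinct centres. There is a strict pullback square
$$\begin{CD}
\hat Q'@>>>\mathcal E\\
@VVV @VV{h\mapsto(h_i\epsilon)}V\\
C_{\emptyset,I}(B)\times\Emb(S^n,S^d)@>{(g,f)\mapsto(fg_i)}>>\mathcal G.
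\end{CD}$$
Taking derivatives and framings at $0$, and orthonormalizing, gives compatible equivalences from $\mathcal E$ and $\mathcal G$ to the framed configuration space of $S^d$. So the right map is an equivalence.

The bottom map is a Kan fibration. Indeed, let $\gamma_t$ be a simplex of $\mathcal G$ with a lift $(g_t,f_t)$ over a horn, and let $r$ retract the simplex onto the horn. Represent the germs on a closed disc so small that their images are disjoint and that they agree with the lift over the horn. The parametrized isotopy extension theorem gives diffeomorphisms $\theta_t$ of $S^d$, equal to the identity over the horn, with $\theta_t\gamma_{r(t)}=\gamma_t$ as framed embeddings. Then $(g_{r(t)},\theta_tf_{r(t)})$ extends the lift.

The left map is therefore an equivalence, by right properness of simplicial sets.
\end{proof}

Budney's model $EC$ of the space of framed long knots, and his action of $\D_{n+1}$ on it, are recalled in the appendix.

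\begin{Thm}\label{knots}
For all $1\le n\le d$, the space of framed long $n$-knots in $\R^d$ is equivalent to an algebra $X$ over $f\D_{n+1}=\D_{n+1}\rtimes O(n+1)$ such that
\begin{enumerate}
\item as an $O(n+1)$-space, $X$ is equivalent to $Y$ with Hatcher's action;
\item as a $\D_{n+1}$-algebra, $X$ is equivalent to $EC$ with Budney's action.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $X=\rTot(Q)$. The projection $\tilde P\to P$ is a surjective fibration, and $\tilde P\times_PQ=G_d\backslash\hat Q$. Dividing the map of lemma \ref{germ} by $G_d$ gives an equivalence
\begin{equation}\label{triv}
\tilde P\times_PQ\to\tilde P\times Y
\end{equation}
over $\tilde P$, which is $K$-equivariant. Composition with elements of $P$ does not change $f$. So \eqref{triv} is a map of modules, where $Y$ is a constant module.

Consequently all homotopy fibres of $Q\to P$ are equivalent to $Y$, compatibly with the maps $Q((I))\to Q((\{i\}))$. Hence $Q$ is locally constant, and $ev:X\to Q(0)$ is an equivalence by lemma \ref{const}.

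By theorem \ref{main}(2), the $K$-space $X$ is the space of lifts to $Q$ of the $K$-invariant module map $\Sp\subset\tilde P\to P$. By \eqref{triv} this is $\{\Sp,Y\}$, with $K$ acting on both variables. The inclusion of the constant maps $Y\to\{\Sp,Y\}$ is equivariant. It is an equivalence by \eqref{resol}, since $\U$ has contractible nerve. This proves (1). Part (2) is proposition \ref{compare}.
\end{proof}

\begin{example}
{\em Classical knots}

Let $n=1$ and $d=3$. Budney \cite{Bu1} proved that the knots with framing number zero form the free $\D_2$-algebra on the subspace of prime knots. Both are unions of components that Hatcher's action preserves. The free $f\D_2$-algebra on an $O(2)$-space restricts to the free $\D_2$-algebra on that space. So the space of classical long knots is the free $f\D_2$-algebra on the $O(2)$-space of prime knots.
\end{example}

\medskip

{\em Open questions}

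Our actions are defined on homotopy totalizations. We do not have a small model of $f\D_{n+1}$ that acts strictly, as the cacti of \cite{Sal} do for $n=1$, and we have not compared the two constructions in that case. We also do not address the question on modular operads raised in \cite{Sal}.

\section{Appendix: comparison with Budney's action}

Let $EC$ be the monoid of self-embeddings of $\R^n\times\overline D{}^{d-n}$ with support in a compact subset of $D^n\times\overline D{}^{d-n}$. We identify the open cylinder $D^n\times D^{d-n}$ with $D^d$ by
$$(x,y)\mapsto\big(x,\sqrt{1-|x|^2}\,y\big).$$
This preserves the framed embedding $\epsilon$. The {\em core} map $EC\to Q(0)$, $F\mapsto F\epsilon$, is an equivalence by the uniqueness of tubular neighbourhoods; see \cite{Bu1,Bu3}.

For a little $n$-disc $c$ put $c\cdot F=(c\times1)F(c\times1)^{-1}$. A little $(n+1)$-disc $e$ projects to a little $n$-disc $\bar e$. Budney's action \cite{Bu1}, written with discs, is
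$$\kappa(e_1,\dots,e_k;F_1,\dots,F_k)=(\bar e_{j_1}\cdot F_{j_1})\circ\dots\circ(\bar e_{j_k}\cdot F_{j_k}),$$
where the discs are listed by decreasing height of their centres. Two factors commute if the projections of their discs are disjoint. If the projections meet, the disc with the higher centre lies above the other on every common vertical line. This is because a vertical line meets a disc in an interval centred at the height of its centre.

\begin{remark}
Budney uses cubes. The same formula works for the two-coloured operad of discs and cubes, embedded by products of increasing affine maps. The two colours are equivalent, so the two versions of the action are equivalent.
\end{remark}

\begin{prop}\label{compare}
The $\D_{n+1}$-algebras $EC$ and $\rTot(Q)$ are equivalent.
\end{prop}

\begin{proof}
We construct a zig-zag of operads under and over $\D_n$:
\begin{equation}\label{zig}
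L^r(EC)\to EC\rtimes\D_n\to(R,\eta_0)\simeq(R,\eta_1)\xleftarrow{\ \simeq\ }Q^r.
\end{equation}

The operad $EC\rtimes\D_n$ has $k$-th space $EC\times\D_n(k)$ and composition
$$(F,c)\circ_i(F',c')=\big(F\circ(c_i\cdot F'),\,c\circ_ic'\big).$$
Write a point of $W^r$, normalized by $g_0=\tau$, as $(e,c)$, where $c$ lists the input half-discs. The maps $(e,c;(F_j))\mapsto(\kappa(e;(F_j)),c)$ are compatible with the action of $\D_{n+1}$ on $e$ and on the $F_j$. They are also compatible with composition along half-discs. Indeed a disc outside a half-disc lies above a disc inside it on every common vertical line. So they induce the first arrow of \eqref{zig}.

Let $R(k)$ be the space of triples $(c,h,f)$ with $c\in\D_n(k)$ and $f\in Q(0)$, where $h_1,\dots,h_k:D^d\to D^d$ are smooth embeddings with disjoint images and
$$fc_i=h_i\epsilon\ \text{ on }D^n,\qquad f^{-1}(h_iD^d)=c_iD^n.$$
In the $i$-th composite with $(c',h',f')$, the entries $c_i$ and $h_i$ are replaced by the $c_ic'_j$ and the $h_ih'_j$. The knot is $h_if'c_i^{-1}$ on $c_iD^n$ and $f$ elsewhere. This makes $R$ an operad over $\D_n$. The second arrow of \eqref{zig} is the operad map
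$$(F,c)\mapsto\big(c,(F\circ(c_i\times1))_i,F\epsilon\big).$$

Let $Q^r$ be the strict preimage of $\D_n\subset P$ in the underlying operad of $Q$. Normalizing $g_0=h_0=\tau$ makes it a suboperad of $R$. The proof of lemma \ref{germ} shows that both $Q^r(k)$ and $R(k)$ map by equivalences to $\D_n(k)\times Q(0)$. In that proof one replaces $S^n\subset S^d$ by $D^n\subset D^d$, takes the $g_i$ in $G^r$, and uses compactly supported $\theta_t$. For $R$, the space $\mathcal E$ becomes the space of tuples of germs of embeddings $\R^d\to D^d$ with distinct centres. This is again equivalent to the framed configuration space. Hence $Q^r\subset R$ is an equivalence.

We now have two maps $\eta_0,\eta_1:\D_n\to R$, coming from $EC\rtimes\D_n$ and from $Q^r$. For a little disc $c(x)=\lambda x+b$, its extension to $D^d$ reads in cylinder coordinates as $(x,y)\mapsto(cx,\mu_c(x)y)$, where
$$\mu_c(x)=\lambda\sqrt{\frac{1-|x|^2}{1-|cx|^2}}\in(0,1],\qquad\mu_{cc'}(x)=\mu_c(c'x)\,\mu_{c'}(x).$$
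For $t\in[0,1]$ put $\eta_t(c)=(c,h,\epsilon)$ with $h_i(x,y)=(c_ix,\mu_{c_i}(x)^ty)$. The identity for $\mu$ shows that this is a homotopy from $\eta_0$ to $\eta_1$ through operad maps over $\D_n$. It gives a map from $\D_n$ to the operad of paths in $R$ with constant image in $\D_n$. Evaluation at the two ends gives the middle equivalence of \eqref{zig}.

Following \eqref{zig} by $Q^r\subset Q$, we obtain a map of $\T^r$-algebras $L^r(EC)\to Q$ that covers $L^r(*)=\D_n\to P$. By theorems \ref{rooted} and \ref{main}(3) it is adjoint to a map of $\D_{n+1}$-algebras
$$EC\to *\times_{\Tot^r(P)}\Tot^r(Q)\simeq\rTot(Q).$$
By \eqref{adj}, its composite with the equivalence $ev$ is homotopic to $F\mapsto(c\cdot F)\epsilon$ for one fixed little disc $c$. Since $\D_n(1)$ is connected, this is homotopic to the core map, which is an equivalence.
\end{proof}

\end{document}
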